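# A compact entanglement distillery with losses in every step

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the compact continuous-variable entanglement distillery with memory loss acting at all times, including the random intervals in which the distilled state waits for its next resource. We derive upper and lower bounds on the output logarithmic negativity for any number of iterations, any splitting ratios and any waiting times. The bounds agree to leading order in the input squeezing $\lambda$. At weak squeezing, the standard protocol needs a memory time-bandwidth product $\tau$ of order $\lambda^{-2}$ to retain any gain, and of order $\lambda^{-3}$ to profit from its iterative step. We also obtain the upper limit and the optimal value of the subtraction transmissivity. We then redesign the preparatory step within the same four memories. A simple version lowers the two requirements to $\tau=O(1)$ and $\tau=O(\lambda^{-1})$. An adaptive version distils any prescribed two-mode squeezed state, to any fixed accuracy, in $O(\lambda^{-2})$ clock cycles with $\tau=O(\lambda^{-2})$. Its consumption of input states is optimal up to a constant factor.

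## I. Introduction

Most tasks in quantum communication need more entanglement per pair than a practical source delivers. Entanglement distillation closes this gap by trading many weakly entangled pairs for a few good ones [1]. For Gaussian states of light this cannot be done with Gaussian operations alone [2]. The usual remedy is to apply a non-Gaussian operation, and then to combine the resulting states on beam splitters followed by vacuum detection [3].

The compact distillery of Datta *et al.* [4] does this with four Raman memories. In its "malting" step, one phonon is subtracted from each mode of a stored two-mode squeezed state (TMSS). In its "mashing" step, this resource is merged into the state held by the other two memories. Campbell, Genoni and Eisert showed that giving all resources equal weight makes the output converge to a Gaussian state [5]. More recently, Fiurášek removed the vacuum detections from the all-optical scheme and raised its success probability [6]. With singly subtracted resources, these schemes at most double the squeezing parameter $\lambda$.

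Transmission losses have been studied for Gaussification [7], and analytically for a single subtracted copy [8,9]. Memory noise has been considered as a phenomenological dephasing [4], in a different Gaussification scheme [10], and for the pumping of qubit pairs [11]. The work closest to ours is that of Chakhmakhchyan, Guérin, Nunn and Datta [12], who introduced memory loss into the malting step. They found numerically that the subtraction transmissivity $t_s^2$ must exceed about 50%, and that subtraction must succeed within a critical number $m_c$ of attempts. They took mashing to be lossless, and for that reason left the upper limit on $t_s$ open.

In this paper we remove that assumption and treat the full protocol analytically. We prove the 50% rule for every run with $\lambda\le1/2$, and we bound the output entanglement of every run from both sides. The omitted loss turns out to be the dominant one. At weak squeezing, a gain survives many balanced iterations only if $\tau\lambda^2(1-t_s^2)(2t_s^2-1)>1/4$. Mashing improves on malting alone only if $\tau\lambda^3>2$.

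We then overcome these limits, and the factor of two in the gain, with the hardware of Ref. [4]. We use the fact that addition followed by subtraction acts as a noiseless amplifier [13,14]. Amplifiers with ancillary photons are known to reach gain $G$ with probability of order $G^{-2}$, which is optimal [15,16]. We show that feedback lets addition and subtraction alone reach this order inside one memory, and that the resulting distillery tolerates memory loss.

Section II sets up the model and a comparison with Gaussian states. Sections III and IV apply it to malting and to the full protocol. Section V averages over the waiting times. The new malting step is presented in Sec. VI, and Sec. VII concludes.

## II. A comparison method for losses in a quantum memory

Alice and Bob share two pairs of memories. One pair keeps the distilled state. The other can be loaded, at most once per clock cycle, with

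$$|\Psi_\lambda\rangle=\sqrt{1-\lambda^2}\sum_{n\ge0}\lambda^n|n,n\rangle .\tag{1}$$

We use the loss model of Ref. [12]. Each cycle begins with a loss event, in which every memory mode meets the vacuum on a beam splitter of transmissivity $\eta=1-1/\tau$. A control pulse may follow. A retrieval pulse of transmissivity $T=t_s^2=1-R$, after which $j$ photons are counted, applies

$$J_j=\sqrt{R^j/j!}\;T^{\hat n/2}a^j .\tag{2}$$

Detectors are ideal. Loading, erasing, mashing and classical communication take no time. We measure entanglement by the logarithmic negativity $N=\log_2\|\rho^{T_B}\|_1$ [17], so that $2^N=(1+\lambda)/(1-\lambda)$ for the input.

Write $\rho_{nl;n'l'}=\langle n,l|\rho|n',l'\rangle$ and define the Bargmann function

$$F(\mathbf z)=\sum\rho_{nl;n'l'}\frac{z_1^nz_2^lz_3^{n'}z_4^{l'}}{\sqrt{n!\,l!\,n'!\,l'!}} .\tag{3}$$

We need three operations: attenuation by $T_A^{\hat n_A/2}T_B^{\hat n_B/2}$, loss of transmissivity $\xi=1-\epsilon$ on both modes, and mashing of a stored state with a fresh one at splitting ratio $\theta$. Up to normalization they give

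$$\begin{aligned}
F'&=F(\sqrt{T_A}z_1,\sqrt{T_B}z_2,\sqrt{T_A}z_3,\sqrt{T_B}z_4),\\
F'&=(e^{\epsilon D}F)(\sqrt\xi\,\mathbf z),\qquad D=\partial_1\partial_3+\partial_2\partial_4,\\
F'&=F_{\rm st}(\sqrt\theta\,\mathbf z)\,F_{\rm fr}(\sqrt{1-\theta}\,\mathbf z).
\end{aligned}\tag{4}$$

Let $\preceq$ denote inequality of all Taylor coefficients. Let $P$ be the permutation matrix $1\leftrightarrow2,\ 3\leftrightarrow4$, and $E$ the permutation matrix $1\leftrightarrow3,\ 2\leftrightarrow4$. For $c,d\ge0$, we call a state *$(c,d)$-dominated* if

$$F\succeq0,\qquad \partial_iF\preceq(M\mathbf z)_iF\quad(i=1,\dots,4),\qquad M=cP+dE .\tag{5}$$

The idea resembles the Gaussian inequalities for ferromagnets [18].

Put $Q=\mathbf z^TM\mathbf z/2$. By Euler's identity, the homogeneous parts of $F$ obey $jF_j\preceq2QF_{j-2}$. Hence

$$F\preceq F(0)\,e^{Q}.\tag{6}$$

In particular, only elements with $n-n'=l-l'$ are nonzero.

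All three operations preserve domination. By the chain and product rules, attenuation gives the parameters $(\sqrt{T_AT_B}\,c,\ \max(T_A,T_B)\,d)$. Mashing gives the convex combination of the two pairs with weights $\theta$ and $1-\theta$.

For loss, assume $\epsilon(c+d)<1$ and put $H=e^{\epsilon D}F$. The operator $e^{\epsilon D}$ preserves $\preceq$, and $e^{\epsilon D}\mathbf z=(\mathbf z+\epsilon E\partial)e^{\epsilon D}$. Therefore

$$\partial H\preceq M\mathbf zH+\epsilon ME\,\partial H .$$

The matrix $\epsilon ME$ is nonnegative and its row sums are below one. Iterating gives $\partial H\preceq(1-\epsilon ME)^{-1}M\mathbf zH$. After rescaling $\mathbf z$, the new parameters are

$$c'=\frac{\xi c}{\Delta},\qquad d'=\frac{\xi[d+\epsilon(c^2-d^2)]}{\Delta},\qquad\Delta=(1-\epsilon d)^2-\epsilon^2c^2 .\tag{7}$$

The corresponding Gaussian identity is

$$e^{\epsilon D}e^Q=\Delta^{-1}\exp\left[\tfrac12\mathbf z^T(1-\epsilon ME)^{-1}M\mathbf z\right].\tag{8}$$

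Together with Eq. (6) it gives

$$F'(0)\le F(0)/\Delta,\qquad \rho_{00;00}\ge(1-d)^2-c^2 .\tag{9}$$

The second inequality is the case $\epsilon=1$, for a normalized state with $c+d<1$.

Domination also bounds the entanglement. In the number basis, the case $i=1$ of Eq. (5) reads

$$\sqrt n\,\rho_{nl;n'l'}\le c\sqrt l\,\rho_{n-1,l-1;n'l'}+d\sqrt{n'}\,\rho_{n-1,l;n'-1,l'} .\tag{10}$$

Let $\rho_r(n,l)=\rho_{n+r,l+r;nl}$ and $\sigma_r=\sum_{n,l}\rho_r(n,l)$. Then $\sigma_0=1$, and $\sigma_r\le1$ by the Cauchy–Schwarz inequality. For $r\ge1$ and $n\ge l$, Eq. (10) implies

$$\rho_r(n,l)\le c\,\rho_{r-1}(n,l)+d\,\rho_r(n-1,l).$$

For $l>n$, the case $i=2$ gives the same inequality with $\rho_r(n,l-1)$ in the last term. Summing yields $\sigma_r\le c\sigma_{r-1}+2d\sigma_r$. The trace norm of a matrix is at most the sum of the moduli of its entries. Thus, whenever $c+2d<1$,

$$\sigma_r\le\hat c^{\,r},\qquad 2^N\le1+2\sum_{r\ge1}\sigma_r\le\frac{1+\hat c}{1-\hat c},\qquad\hat c=\frac{c}{1-2d}.\tag{11}$$

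## III. Malting step and the lower limit on the transmissivity

During malting, each party applies one retrieval pulse per cycle until it counts a single photon. Up to scalar factors, the map $\rho\mapsto a\rho a^\dagger$ commutes with loss and attenuation. Both subtractions can therefore be moved to the moment of loading, where they produce

$$|\phi\rangle=\sum_n(n+1)\lambda^n|n,n\rangle .\tag{12}$$

Successive amplitudes have ratio at most $2\lambda$, so this state is $(2\lambda,0)$-dominated. A resource heralded at attempts $i$ and $j$ is the state $|\phi\rangle$ subjected to loss events, to $i$ attenuations by $T$ on mode $A$, and to $j$ on mode $B$.

Each phonon is independently detected at attempt $i$ with probability $\kappa_i=R\eta^iT^{i-1}$. With $u_i=1-\kappa_1-\dots-\kappa_i$, the probability of the history $(i,j)$ is

$$P_{ij}=(1-\lambda^2)\kappa_i\kappa_j\sum_{n\ge1} n^2\lambda^{2n}(u_iu_j)^{n-1}=\lambda^2\kappa_i\kappa_j[1+O(\lambda^2)].\tag{13}$$

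The threshold $T=1/2$ was found for one copy in Ref. [8], and numerically for lossless mashing in Ref. [12]. It holds for the full lossy protocol: *if $\lambda\le1/2$ and $T\le1/2$, no run produces more entanglement than one input state has.*

To see this, note that the first cycle applies one loss event and attenuates both modes. With $\epsilon=1/\tau$, Eq. (7) gives

$$\hat c=\frac{2\lambda\eta T}{1-4\lambda^2\epsilon(\epsilon+2\eta T)}\le2\lambda T\le\lambda,\tag{14}$$

because the denominator is at least $\eta$. The condition $c\le\lambda(1-2d)$ is linear, and is preserved by attenuation and mashing. Under any further loss,

$$\hat c'=\frac{\xi c}{1-2d-(1-\xi^2)(c^2-d^2)}\le\frac{\xi\hat c}{1-(1-\xi^2)\hat c^2}\le\hat c,\tag{15}$$

since $(1+\xi)\hat c^2\le1$. The claim now follows from Eq. (11).

## IV. Lossy mashing and the full distillation protocol

Consider a successful run that merges $K$ resources, labelled $k=0,\dots,K-1$ from the newest to the oldest. Resource $k$ has a weight $w_k$, the product of the factors $\theta$ or $1-\theta$ that it has met, and $\sum_kw_k=1$. Balanced beam splitters give $w_k=2^{-k-1}$ for $k<K-1$.

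Suppose that resource $k$ was heralded at attempts $i_k,j_k$, and has undergone $A_k$ loss events since loading. Define

$$\begin{gathered}
\gamma_k=\eta^{A_k}T^{(i_k+j_k)/2},\qquad\gamma=\sum_kw_k\gamma_k,\\
\Sigma=\sum_k(w_k\gamma_k)^2,\qquad\ell=1-\sum_kw_k\eta^{A_k}.
\end{gathered}\tag{16}$$

Also put $q=2\lambda$ and $\delta=2(1-\sqrt{1-q^2})$, so that $q^2\le\delta=O(\lambda^2)$.

*For $\lambda\le0.3$, the output of every run satisfies*

$$\frac{1-4\lambda^2}{(1-\lambda\gamma^{1+\delta})^4}\le2^N\le\frac{1-\delta+2\lambda\gamma^{1-\delta}}{1-\delta-2\lambda\gamma^{1-\delta}} .\tag{17}$$

*As $\lambda\to0$, with an error constant independent of the run and of $K$, $T$ and $\tau$,*

$$N\ln2=4\lambda\gamma-2\lambda^2\Sigma+O(\lambda^2\ell+\lambda^3).\tag{18}$$

We prove both by following $(c,d)$ through the run. Let

$$f(u)=\prod_k(1+\mu_ku)e^{\mu_ku}=\sum_na_n\frac{u^n}{n!},\qquad\mu_k=\lambda w_k\gamma_k^{1+\delta}.$$

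Let $b=\rho_{22;00}/\rho_{00;00}$ and $\beta=q^2[(1-q^2)^{-3}-1]=O(\lambda^4)$. We claim that at every moment, with the quantities (16) evaluated at that moment,

$$1-d\ge\sqrt{1-q^2+c^2},\tag{19a}$$

$$c\le q\sum_kw_k\gamma_k^{1-\delta},\qquad d\le2\delta\ell,\tag{19b}$$

$$F/F(0)\succeq f(z_1z_2)f(z_3z_4),\tag{19c}$$

$$b\le c^2-\lambda^2\Sigma+\beta.\tag{19d}$$

These relations hold for $|\phi\rangle$, where $(c,d)=(q,0)$ and $b=3\lambda^2$. Note that (19a) implies $c\le q$, $2d\le\delta$ and $c+d<1$.

Attenuation multiplies $c$ and $\gamma_k$ by $h=\sqrt{T_AT_B}$. It multiplies $b$ and $\Sigma$ by $h^2$, and does not increase $d$. Since $h^{1+\delta}\le h\le h^{1-\delta}$, all the relations persist.

Under mashing, (19a) persists by convexity, (19b) by linearity, and (19c) by Eq. (4). Equation (6) gives $\rho_{11;00}\le c\rho_{00;00}$, so

$$b'\le\theta^2b_{\rm st}+2\theta(1-\theta)c_{\rm st}c_{\rm fr}+(1-\theta)^2b_{\rm fr}.$$

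This preserves (19d).

Under loss, $1-\Delta=\epsilon[2d+\epsilon(c^2-d^2)]$. The bracket is linear in $\epsilon$, and by (19a) it lies in $[0,\delta]$ at both $\epsilon=0$ and $\epsilon=1$. Hence

$$1\ge\Delta\ge1-\epsilon\delta\ge\xi^\delta .\tag{20}$$

Equation (7) gives $1-d'\mp c'=(1-d\mp c)/[1-\epsilon(d\pm c)]$. Both quantities remain positive, and their product is divided by $\Delta$, which preserves (19a).

Next, $c'\le\xi^{1-\delta}c$ and $d'\le\xi d+\epsilon(q^2+\delta d)\le\xi d+2\delta\epsilon$. Since $\ell'=\xi\ell+\epsilon$, this preserves (19b). By Eq. (9), a coefficient of $F/F(0)$ of degree $2j\ge2$ is multiplied by at least $\Delta\xi^j\ge\xi^{(1+\delta)j}$, which preserves (19c).

Finally,

$$\rho'_{22;00}=\xi^2\sum_{n,l}\epsilon^{n+l}\sqrt{\tbinom{n+2}{2}\tbinom{l+2}{2}}\;\rho_2(n,l).\tag{21}$$

By Eqs. (6) and (8), the terms of this sum with $(n,l)\ne(0,0)$ total at most $\beta\rho_{00;00}$ at $\epsilon=1$. Therefore $b'\le\xi^2(b+\epsilon\beta)$. Since $c'\ge\xi c$ and $\xi^2(1+\epsilon)\le1$, (19d) persists. The same estimate shows that $\sigma_2\le b+\beta$. This completes the induction.

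Jensen's inequality gives $c\le q\gamma^{1-\delta}$, and Eq. (11) then yields the upper bound in (17). For the lower bound, let $\mathbb F$ swap the two modes. By Eqs. (9) and (19c),

$$2^N\ge{\rm Tr}(\rho^{T_B}\mathbb F)=\sum_{n,n'}\rho_{nn;n'n'}\ge[(1-d)^2-c^2]\Big(\sum_na_n\Big)^2 .\tag{22}$$

With $\mu=\sum_k\mu_k\ge\lambda\gamma^{1+\delta}$, we have $f\succeq(1+\mu u)e^{\mu u}$. Hence $\sum_na_n\ge(1-\mu)^{-2}$, which proves (17).

To obtain (18), note that $\gamma_k^{1\pm\delta}=\gamma_k+O(\lambda^2)$ uniformly. Thus

$$a_1=2\lambda\gamma+O(\lambda^3),\qquad a_2=a_1^2-\lambda^2\Sigma+O(\lambda^4),\qquad c\le a_1+O(\lambda^3).$$

Keeping $a_0,a_1,a_2$ in Eq. (22) gives $N\ln2\ge2a_1-2\lambda^2\Sigma-2d-O(\lambda^3)$, where $d=O(\lambda^2\ell)$. In the other direction, Eq. (11) with $\sigma_2\le b+\beta$ gives $2^N\le1+2c+2c^2-2\lambda^2\Sigma+O(\lambda^3)$. Taking the logarithm proves (18).

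At weak squeezing, the ratio of output to input entanglement is therefore $2\gamma$. In the setting of Ref. [12], waiting causes no loss and the heralds occur at attempts $1$ and $m$. Then $\gamma=\eta^mt_s^{m+1}$, and the ratio exceeds one exactly when

$$m<\frac{\ln(2t_s)}{-\ln(\eta t_s)} .\tag{23}$$

This determines $m_c$. It gives the critical value $t_s^c=1/\sqrt{2\eta}$, and $m_c\approx\tau\ln2$ for $t_s\to1$ and large $\tau$. Both agree with the numerical findings there.

When $i_k=j_k$ for all $k$, the negativity can be found exactly for every $\lambda<1$. Write $\|\alpha\rangle=e^{\alpha a^\dagger}|0\rangle$. Then

$$|\phi\rangle=\int d\nu(\alpha)\,\|\alpha\rangle\|\bar\alpha\rangle,\qquad d\nu=|\alpha|^2e^{-|\alpha|^2/\lambda}\frac{d^2\alpha}{\pi\lambda^2}.$$

Attenuation and mashing act linearly on the amplitudes. Loss rescales them and multiplies $\|\alpha\rangle\langle\alpha'\|$ by $e^{\epsilon\alpha\bar\alpha'}$.

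For input amplitudes $\boldsymbol\alpha\in\mathbb C^K$, the output amplitude is $\omega=\mathbf v\cdot\boldsymbol\alpha$, with $v_k=\sqrt{w_k\gamma_k}$. Put $V=\mathbf v\mathbf v^T$ and $L=\tau^{-1}\sum_e\mathbf v_e\mathbf v_e^T$, where $\mathbf v_e\cdot\boldsymbol\alpha$ is the amplitude entering loss event $e$ on Alice's side. Energy conservation gives $L+V\le1$, so the integrals below converge.

Bob's scalar factor is the complex conjugate of Alice's. The unnormalized output therefore obeys

$$\rho^{T_B}\mathbb F=\int d\nu(\boldsymbol\alpha)\,d\nu(\boldsymbol\alpha')\,\big|e^{\boldsymbol\alpha'^\dagger L\boldsymbol\alpha}\big|^2\,\|\omega,\omega'\rangle\langle\omega,\omega'\|\ \ge0 .$$

Hence $\|\rho^{T_B}\|_1={\rm Tr}(\rho^{T_B}\mathbb F)$. This extends an identity used for one copy in Ref. [8] to any number of lossy iterations. Evaluating this trace and ${\rm Tr}\rho$ by Wick's theorem gives

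$$2^N=\frac{Z\begin{pmatrix}V&L\\L&V\end{pmatrix}}{Z\begin{pmatrix}0&L+V\\L+V&0\end{pmatrix}},\qquad Z(B)=\frac{{\rm per}[(1-\lambda B)^{-1}]}{\det(1-\lambda B)},\tag{24}$$

where per denotes the permanent.

## V. Waiting times and the upper limit on the transmissivity

We now average over runs. Following Ref. [12], we accept a trial if one party is heralded at the first attempt and the other within $m$ attempts. Either party may be first. A trial is abandoned, and a new TMSS loaded, as soon as acceptance becomes impossible. A *stage* is the sequence of trials that produces one resource. We do not postselect on its duration $W$.

As an example, take parameters used in Ref. [12]: $\lambda=0.1$, $\tau=100$, $t_s=0.99$, and a last resource heralded at attempts 1 and 10. If the last stage takes 220 cycles or more, balanced mashing gives $\gamma<0.46$. Equation (17) then shows that the output is less entangled than the input. A trial succeeds with probability at most $2R\lambda^2/(1-\lambda^2)$, so a stage lasts more than 2400 cycles on average.

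For the general law, fix $T$ and $m$ and let $\lambda\to0$ with $1/\tau=O(\lambda^2)$. Put $s_1=R^2$, $s_j=2R^2T^{j-1}$ for $j\ge2$, and

$$g_j=T^{(j+1)/2},\qquad s=\sum_{j=1}^ms_j,\qquad\overline{g^r}=\frac1s\sum_{j=1}^ms_jg_j^r .$$

By Eq. (13), a trial succeeds with probability $\lambda^2s[1+O(\lambda^2)]$. Its duration $t$ exceeds one cycle with probability $O(\lambda^2)$. Conditioning on the first trial shows that $\bar\eta=\mathbb E\,\eta^W$ satisfies

$$1-\bar\eta=\frac{1-\mathbb E\,\eta^t}{1-\mathbb E\,\eta^t+\mathbb E[\eta^t;\text{success}]}=\frac{1+O(\lambda^2)}{1+\tau\lambda^2s}.\tag{25}$$

The stages are independent, so $\mathbb E\gamma_k=\bar g\,\bar\eta^k+O(\lambda^2)$.

We must also condition on the success of the mashings. By Eqs. (9) and (19a), each succeeds with probability at least $(1-q^2)^2\ge1-8\lambda^2$, whatever the past. Since $\gamma_k$ depends only on the last $k+1$ stages, conditioning changes its mean by at most $8(k+1)\lambda^2$.

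For balanced beam splitters, $\sum_k(k+1)w_k\le2$ and $\sum_kw_k\bar\eta^k=(2-\bar\eta)^{-1}+O(2^{-K})$. Let $\bar N$ be the mean output negativity of completed runs. At fixed $x=\tau\lambda^2$, Eq. (18) gives the mean gain

$$\bar G\equiv\frac{\bar N}{N(\Psi_\lambda)}=2\bar g\,\frac{1+xs}{2+xs}+O(\lambda+2^{-K}).\tag{26}$$

In the limit $\lambda\to0$, $K\to\infty$, this exceeds one if and only if $xs(2\bar g-1)>2(1-\bar g)$. For $m=1$ the condition becomes

$$x>16,\qquad\left|T-\tfrac34\right|<\tfrac14\sqrt{1-16/x}.\tag{27}$$

For general $m$, the partial sums obey $s_1+\dots+s_j\le2R(1-T^j)\le4R(1-g_j)$. Hence

$$s^2\le2\sum_js_j(s_1+\dots+s_j)\le8Rs(1-\bar g).$$

Using also $\bar g\le T$, we find that *for every cutoff $m$, a gain requires*

$$\tau\lambda^2(1-T)(2T-1)>\tfrac14,\qquad\text{and in particular}\qquad t_s^2<1-\frac1{4\tau\lambda^2}.\tag{28}$$

This is the upper limit on the transmissivity, in the regime of weak squeezing.

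The constant $1/4$ is sharp. With relative errors $O(mR)$,

$$s\simeq(2m-1)R^2,\qquad1-\bar g\simeq\frac{m^2+3m-2}{2(2m-1)}R .\tag{29}$$

For small $R$ the threshold is thus $xR=(m^2+3m-2)/(2m-1)^2$, which tends to $1/4$ for large $m$.

We can also locate the best operating point for large $x$. To have $\bar G\to2$ we need $xs\to\infty$ and $\bar g\to1$, and the latter forces $mR\to0$. Then $1-\bar G/2\simeq(1-\bar g)+1/(xs)$, and Eq. (29) applies.

Minimizing over $R$ leaves a quantity proportional to $[(m^2+3m-2)^2/(2m-1)^3]^{1/3}$. Its derivative has the sign of $m^2-5m+3$, and comparing $m=4$ with $m=5$ selects the former. The asymptotic optimum is

$$m=4,\qquad t_s^2\simeq1-\left(\frac{2}{13\,\tau\lambda^2}\right)^{1/3}.\tag{30}$$

It is therefore best to restart long before $m_c$ is reached.

A stricter requirement is that mashing should improve on the mean negativity $\bar N_0$ of a freshly malted state. Fix $K$, the weights and $\tau\lambda^3$. Then $1-\bar\eta$ and $\mathbb E\ell$ are $O(\lambda)$, and averaging Eq. (18) gives

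$$\begin{gathered}
(\bar N-\bar N_0)\ln2=2\lambda^2\,\overline{g^2}\Big[1-\sum_kw_k^2-\frac2\zeta\sum_kkw_k\Big]+O(\lambda^3),\\
\zeta=\lim_{\lambda\to0}\frac{\lambda\,\overline{g^2}}{\bar g\,(1-\bar\eta)}=\tau\lambda^3s\,\frac{\overline{g^2}}{\bar g}.
\end{gathered}\tag{31}$$

If $w_0<1$, then $1-\sum_kw_k^2<2(1-w_0)\le2\sum_kkw_k$. For two resources with weights $(1-\theta,\theta)$, the bracket equals $2\theta(1-\theta-1/\zeta)$. Hence *some choice of splitting ratios makes mashing useful at order $\lambda^2$ if and only if $\zeta>1$.*

Since $s\,\overline{g^2}/\bar g\le2RT\le1/2$, this requires $\tau\lambda^3>2$. The choice $m=1$, $T=2/3$ shows that $\tau\lambda^3>27/4$ suffices. Many balanced iterations need $\zeta>3$.

The bracket is concave in the weights. It is maximized by $w_k=\max(0,w_0-k/\zeta)$, with $w_0$ fixed by normalization. Loss thus replaces the equal weights of Ref. [5] by linearly decreasing ones.

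## VI. A malting step without the long wait

The limits above arise because subtraction must wait for a phonon pair, which is present with probability $\lambda^2$. The memories of Ref. [4] also support a Stokes interaction, which is used there to create the TMSS. A Stokes pulse after which $j$ photons are counted applies

$$S_j=\sqrt{R^j/j!}\;a^{\dagger j}\,T^{(\hat n+1)/2},\tag{32}$$

where $R=1-T$ is again set by the pulse energy.

Let Alice apply one Stokes pulse and, in the next cycle, one retrieval pulse. She accepts the trial if each gives a single count, and Bob does nothing. Every trial lasts two cycles and succeeds with probability $p=\eta TR^2+O(\lambda^2)$. Moving $a$ through the intervening loss shows that an accepted trial consists of a loss event, the filter $aa^\dagger=\hat n_A+1$ [13], and then further loss and two attenuations of mode $A$.

After the first loss event, $F\propto e^Q$ with

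$$c_0=\frac{\eta\lambda}{1-\lambda^2/\tau^2},\qquad d_0=\frac{\lambda c_0}{\tau},\qquad 2d_0-d_0^2+c_0^2\le\lambda^2 .$$

The filter multiplies $\rho_{nl;n'l'}$ by $(n+1)(n'+1)$. Since $n+1\le2n$ for $n\ge1$, Eq. (10) and its three analogues show that the result is $(2c_0,4d_0)$-dominated.

The displayed relations give (19a) and (19b), with $\gamma=\eta$ and $\ell=1/\tau$. The filter turns $e^{c_0u}$ into $(1+c_0u)e^{c_0u}$ and yields $b=3c_0^2$. Since $c_0\ge\eta\lambda$, this gives (19c) and (19d). The induction of Sec. IV then proceeds unchanged, so Eqs. (17) and (18) hold with $\gamma_k=\eta^{A_k}T$.

Averaging as in Sec. V, now at fixed $\tau$, gives

$$\bar G=\frac{2\eta^2T}{2-\bar\eta}+O(\lambda+2^{-K}),\qquad1-\bar\eta=\frac{1-\eta^2}{1-\eta^2+p\eta^2}.\tag{33}$$

For any $T>1/2$, *the time-bandwidth product needed for a gain no longer grows as $\lambda\to0$.* For example, $T=3/4$ and $\tau=100$ give $\bar G\approx1.13$ in this limit.

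Likewise, at fixed $\tau\lambda$, Eq. (31) holds with $g=T$ and $\zeta=\tau\lambda T^2R^2/2$. Mashing now becomes useful at $\tau$ of order $\lambda^{-1}$. Both memory requirements, and the time per resource, have fallen by a factor of order $\lambda^2$.

The gain is still below two. Repeating the two pulses raises it, but inefficiently: each repetition multiplies the product of success probability and squared gain by at most $4T^3R^2<1/7$. Feedback removes this penalty and leads to the following result.

*For every target $\Lambda<1$ and accuracy $\varepsilon>0$ there is a constant $C$ with the following property. For all $0<\lambda<\Lambda$ and $\tau\ge C\lambda^{-2}$, the four lossy memories produce, within $C\lambda^{-2}$ cycles, a state within trace distance $\varepsilon$ of $|\Psi_\Lambda\rangle$. Failures are included in this error.*

We first describe and analyse the protocol without loss. Put $G=\Lambda/\lambda$. A trial consists of rounds $r=1,2,\dots$, with pulse strengths $R_r=1-T_r=1/(20r^2)$. In each round, Alice applies Stokes pulses until she counts light, and then retrieval pulses until she counts light again.

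Call a round *regular* if both counts are single. A regular round with $i$ Stokes pulses and $j$ retrieval pulses applies

$$J_1J_0^{j-1}S_1S_0^{i-1}=R_rT_r^{(i+j-1)/2}\,(\hat n+1)\,T_r^{(i+j)\hat n/2}.\tag{34}$$

It multiplies the ratio of the $|1,1\rangle$ and $|0,0\rangle$ amplitudes by the known factor $X_r=2T_r^{(i+j)/2}$.

Alice keeps track of $\Gamma_r=X_1\cdots X_r$. As soon as $\Gamma_r\ge G$, she applies a last retrieval pulse of transmissivity $(G/\Gamma_r)^2$, and accepts if it gives no count. Before that point, she abandons the trial if a round is irregular, if $\Gamma_r<1/8$, or if $r_*=\lceil\ln(8G)/\ln(9/8)\rceil$ rounds have passed.

Let $\mathbb P_n$ and $\mathbb E_n$ refer to the record obtained from the input $|n,n\rangle$. The actual record has the law $(1-\lambda^2)\sum_n\lambda^{2n}\mathbb P_n$. On regular records, $\mathbb P_1=\Gamma_r^2\,\mathbb P_0$. The stopping rule is thus Wald's sequential test [19] between zero phonons and one.

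Under $\mathbb P_1$, summing Eq. (34) over $i,j\ge1$ shows that a round is regular with probability $4T_r^3/(1+T_r)^2\ge1-3R_r$. The probability of ever meeting an irregular round is at most $3\sum_rR_r<1/4$. Moreover,

$$\mathbb E_1[X_r^{-1};\text{regular}]=\mathbb E_0[X_r;\text{regular}]=\frac{2R_r^2T_r^2}{(1-T_r^{3/2})^2}\le\frac89,\tag{35}$$

where we used $1-T^{3/2}\ge\frac32\sqrt T\,R$.

Imagine continuing the rounds indefinitely. Let $Y_r=1/\Gamma_r$ while all rounds are regular, and $Y_r=0$ afterwards. Under $\mathbb P_1$, this is a nonnegative supermartingale with $Y_0=1$ and $\mathbb E_1Y_r\le(8/9)^r$. By the maximal inequality, it ever exceeds 8 with probability at most $1/8$. By Markov's inequality, $Y_{r_*}>1/G$ has probability at most $1/8$.

The level $G$ is therefore reached with $\mathbb P_1$-probability at least $1/2$. At that moment $\Gamma_r<2G$, and the last pulse never gives a count from the vacuum. Hence

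$$\Pr(\text{trial accepted})\ge\frac{1-\lambda^2}{8G^2}.\tag{36}$$

Trials are also short. For every $n$, round $r$ lasts at most $2/R_r=40r^2$ cycles on average. Under $\mathbb P_0$ it is started with probability at most $8(8/9)^{r-1}$, by Eq. (35) and Markov's inequality. The inputs with $n\ge1$ have total weight $\lambda^2$. The mean duration of a trial is thus at most

$$1+320\sum_{r\ge1}r^2(8/9)^{r-1}+40\lambda^2r_*^3 .$$

Since $G<1/\lambda$, this is bounded by an absolute constant. By Eq. (36), a resource takes $O(G^2)$ cycles on average.

An accepted resource is proportional to $\sum_n[(n+1)/2^n]^r\Lambda^n|n,n\rangle$. Its function $f(u)=\sum_na_nu^n/n!$, with $a_0=1$, satisfies $1+\Lambda u\preceq f\preceq e^{\Lambda u}$.

We mash $K$ resources with equal weights, as in Ref. [5]. By Eq. (4), the output satisfies $(1+\Lambda u/K)^K\preceq f\preceq e^{\Lambda u}$. Its amplitudes therefore obey

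$$\Lambda^n\left[1-\frac{n(n-1)}{2K}\right]\le a_n\le\Lambda^n .\tag{37}$$

A value of $K$ depending only on $\Lambda$ and $\varepsilon$ brings the output within trace distance $\varepsilon/3$ of $|\Psi_\Lambda\rangle$.

Each resource has vacuum probability at least $1-\Lambda^2$, so all the mashings succeed with probability at least $(1-\Lambda^2)^K$. We restart after any failure. The mean total time is then at most $C_1\lambda^{-2}$, where $C_1$ depends only on $\Lambda$ and $\varepsilon$. We stop at the deadline $t_*=\lceil3C_1\lambda^{-2}/\varepsilon\rceil$, which is missed with probability at most $\varepsilon/3$.

It remains to restore the loss. Condition the lossless protocol on any record, and consider the start of a cycle. Each occupied pair is in a pure state proportional to $\sum_na_n|n+e,n\rangle$, with $e\in\{0,1\}$, $a_0=1$ and $a_n\le(n+1)\Lambda^n$. This follows from Eqs. (34) and (37), because $\lambda\Gamma_{r-1}<\Lambda$ when round $r$ begins.

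The joint state $\psi$ of the four memories therefore satisfies $\|\hat n_{\rm tot}\psi\|\le B_\Lambda$, where $B_\Lambda$ depends only on $\Lambda$.

A loss event has the no-loss Kraus operator $\eta^{\hat n_{\rm tot}/2}$, which moves $\psi$ by at most $B_\Lambda/\tau$ in norm. Its other branches have total probability at most $B_\Lambda/\tau$. It thus changes the state by at most $3B_\Lambda/\tau$ in trace norm.

Now switch on the loss events one at a time, from the last cycle to the first. Each newly added event acts on a state of the lossless protocol. Everything that follows it, including feedback and restarts, is trace preserving and cannot increase the error. The lossy and lossless outputs therefore differ by at most $3B_\Lambda t_*/(2\tau)$ in trace distance. This is below $\varepsilon/3$ for $\tau\ge C\lambda^{-2}$ with $C$ large enough, which proves the result.

No protocol based on local operations and classical communication needs fewer input states, up to a constant factor. Indeed, $t$ copies of $|\Psi_\lambda\rangle$ lie within trace distance $\lambda\sqrt t$ of the vacuum, which such a protocol maps to a separable state. A separable state has overlap at most $1-\Lambda^2$ with $|\Psi_\Lambda\rangle$, and so lies at distance at least $\Lambda^2$ from it. For $\varepsilon<\Lambda^2$, the triangle inequality gives

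$$t\ge(\Lambda^2-\varepsilon)^2\lambda^{-2}.\tag{38}$$

## VII. Conclusion

We have treated the compact distillery with loss in both of its steps. The bounds (17) and the expansion (18) cover every run, and Eq. (24) is exact for symmetric runs at any squeezing. These results account for the thresholds found numerically in Ref. [12], and supply the upper limit and the optimal value of the transmissivity. They also show that waiting for resources dominates the loss. With subtraction alone, mashing becomes useful only at $\tau$ of order $\lambda^{-3}$, and the output entanglement remains $O(\lambda)$.

Using the Stokes interaction during malting removes this obstacle. With feedback, the same four memories produce any prescribed TMSS in the same order of time, $\lambda^{-2}$, that the original scheme spends on one weak resource. They need only $\tau=O(\lambda^{-2})$ to do so.

The thresholds of Sec. V are weak-squeezing limits for the stated restart rule. As in Ref. [12], we assumed pure inputs, ideal detectors and no dephasing. Our constant $C$ is large and grows exponentially with $1/\varepsilon$, because of the vacuum detections, so the two-pulse version is the more practical one. We have not shown that every protocol needs $\tau$ of order $\lambda^{-2}$ to reach the optimal rate.
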